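\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\block}{{\tt block}}
\newcommand{\go}{{\tt go}}
\newcommand{\cost}{\mathit{cost}}
\newcommand{\vect}[1]{\mathbf{#1}}
\newcommand{\up}{{\uparrow}}
\newcommand{\tree}{\mathcal{T}}

\begin{document}

\title{Necessity and Sufficiency of Delay Declarations\\
for Efficient Logic Programs with Multiple Modes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine what delay declarations contribute to pure logic programs that run in several modes. They are never needed for termination, but they can save exponential time. We prove unconditional lower bounds that hold for every program executed left-to-right. A sorting program that can also be run backwards without instantiation errors needs $\Omega(2^n)$ steps to sort $n$ numbers, whatever arithmetic it uses. For multiplication by an invertible $n\times n$ matrix over $\mathbb F_2$, the product of the forward and backward costs is at least $2^{n-o(n)}$, for any reasonably compact representation of vectors. Both bounds are essentially tight. For a simple relation on strings, an exponential bound also holds for the first answer, under tabling, and for the number of mode-specific versions. Conversely, \block\ declarations always suffice: if a relation is computable in polynomial time in each of several modes, then one program with \block\ declarations takes polynomial time in all of them.
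\end{abstract}

\section{Introduction}

A logic program defines a relation, so in principle one program can compute any of its arguments from the others. Under Prolog's leftmost selection rule this often fails: an order of atoms that suits one mode causes loops, errors or blind search in another. The usual remedy is to add {\em delay declarations}, which suspend an atom until its arguments are sufficiently instantiated~\cite{Naish85,Fifty}.

Smaus, Hill and King~\cite{SHK} showed how to verify such programs. Their work rests on three premises: (a) delay declarations are the way to obtain a single program for several modes; (b) the simple \block\ declarations are enough; (c) the selection rule must be taken into account. The evidence for these premises consists of particular programs. It leaves open whether a cleverer program, with other predicates and another algorithm, could always do without delay declarations. In this paper we answer that question and turn all three premises into theorems.

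(a) If termination is the only concern, then delay declarations can always be avoided, and a polynomial running time becomes at worst exponential (Thm.~\ref{term-thm}). Our main contribution is that this loss is unavoidable. Consider sorting. The {\tt quicksort} program of~\cite{SHK} sorts a list, and when run backwards it generates permutations. We show that {\em every} pure program without delay declarations that does both, and raises no instantiation errors, needs $\Omega(2^n)$ steps for sorting (Thm.~\ref{sort-thm}). Thus permutation sort with early testing is optimal among these programs, up to a factor $O(n)$. The phenomenon does not depend on built-ins or on an awkward data representation (Thm.~\ref{lin-thm}). Nor is it removed in general by stopping at the first answer or generating a moderate number of versions of a predicate (Thm.~\ref{swap-thm}), or by tabling (Thm.~\ref{table-thm}).

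(b) Programs written for the individual modes can be merged into one pure program with \block\ declarations. Up to a constant factor, its cost in each mode is that of the program for that mode, plus the cost of checking each answer with the others (Thm.~\ref{merge-thm}). So no stronger delay construct is needed to obtain polynomial time in finitely many modes.

(c) There is a relation with three modes that has polynomial cost per answer under the selection rule of~\cite{SHK}. However, no program for it has this property under all selection rules that respect its delay declarations (Cor.~\ref{rule-cor}).

The lower bounds need no complexity-theoretic assumption, although pure Prolog is Turing complete. The reason is that a program executed left-to-right cannot find out which of its arguments are known. Its search trees for all modes are parts of one tree. Whenever this tree inspects an argument in one mode, it guesses that argument in another. For the relations we study, many guesses must be made before any of them can be refuted.

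Section~\ref{prelims} fixes the terminology. Section~\ref{merge-sec} gives the merging construction, and Sec.~\ref{term-sec} treats termination. Section~\ref{lower-sec} contains the lower bounds, and Sec.~\ref{table-sec} extends one of them to tabling. Sections~\ref{related} and~\ref{discussion} discuss related work and open questions. The three longest proofs are in the Appendix.

\section{Basic Concepts and Notations}\label{prelims}

\subsection{Search Trees and Costs}

We use the standard notions of SLD-resolution~\cite{Apt}. A {\bf program} is a finite sequence of definite clauses, possibly with delay declarations. In particular, it contains no cut, negation or {\tt var/1}. Its {\bf branching} $c$ is the largest number of clauses defining one predicate.

A {\bf search tree} for an atom $G$ has the root $G$. In each non-empty query one atom is selected, and the children are all resolvents on that atom, in clause order. In the {\bf LD-tree}, the leftmost atom is always selected. An {\bf LD-program} is a program without delay declarations, executed in this way.

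The {\bf label} of a node is $G\theta$, where $\theta$ is the composition of the most general unifiers (MGUs) leading to the node. The labels of the success leaves are the {\bf answers}. A program is {\bf correct} on $G$ for a relation $R$ if the answers are exactly the ground instances of $G$ that belong to $R$.

The {\bf cost} of a tree is its number of nodes, and $\cost_P(G)$ is the cost of the LD-tree of $G$ for $P$. This is the quantitative form of universal termination. The {\bf cost to the first answer} counts the nodes visited by depth-first search up to the first success leaf.

We use the usual simulation of deterministic Turing machines by Horn clauses~\cite{Tarnlund} in the following form. Every computable function on the ground terms over a finite signature is computed by an LD-program. This program has one success leaf for each input, and its cost is polynomial in the input size and the running time of the machine.

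\subsection{Modes and Built-ins}

A {\bf mode} of $p/k$ is a set $M\subseteq\{1,\dots,k\}$ of {\bf input positions}. A {\bf query in mode} $M$ is an atom using $p$ that has ground terms in these positions and distinct variables in the others. We write $\vect t[M]$ for the projection of a vector $\vect t$ onto $M$.

A {\bf built-in} has some input positions and one output position. It computes an arbitrary partial function from ground inputs to ground outputs. As in~\cite{SHK}, we regard it as defined by a possibly infinite set of ground facts, which do not count towards the branching. Selecting it with a non-ground input is an {\bf instantiation error}. A tree in which this never happens is {\bf error-free}. The model covers {\tt is/2}. It also covers tests, which can be given a dummy output; in practice, \verb@A =< B@ can be written as \verb@0 is max(0,A-B)@. Programs use built-ins only where this is stated.

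\subsection{\block\ Declarations and Left-based Trees}

A \block\ declaration for $p$ lists some sets of argument positions. An atom using $p$ is {\bf blocked} if it has variables in all positions of one of these sets, and {\bf selectable} otherwise. For general {\bf delay declarations}, we only assume that instances of selectable atoms are selectable. A search tree is {\bf delay-respecting} if only selectable atoms are selected. It {\bf flounders} if it reaches a non-empty query that has no selectable atom.

The next definition is from~\cite{SHK}, where it models the behaviour of Prolog systems.

\begin{definition}[left-based]
If a query in a derivation has a prefix without selectable atoms, then the atoms of this prefix and all their descendants are {\bf waiting} from then on. A delay-respecting search tree is {\bf left-based} if each selected atom is waiting or is the leftmost selectable atom of its query.
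\end{definition}

\subsection{Restrictions of a Search Tree}

The following observation is standard~\cite{LS,Naish12}. All our lower bounds start from it.

\begin{lemma}\label{restrict}
Let $\tree$ be a search tree for $G$, and let $G'$ be an instance of $G$, renamed apart from $\tree$. Keep the nodes of $\tree$ whose labels unify with $G'$, and apply the respective MGUs. The result, called the {\bf restriction} of $\tree$ to $G'$, is a search tree for $G'$, up to renaming. Each of the following properties passes from $\tree$ to the restriction: being an LD-tree; being error-free; being delay-respecting without floundering.
\end{lemma}

\begin{proof}
A sequence of selected positions and clauses determines a system $E$ of equations between atoms and clause heads. The corresponding derivation from $G$ exists if and only if $E$ is solvable, and it computes an MGU of $E$. For $G'$, the same holds with $E\cup\{G=G'\}$. Up to renaming, an MGU does not depend on the order in which the equations are solved, so we may solve $E$ first. The last statement holds because groundness and selectability are preserved by instantiation.
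\end{proof}

\section{Sufficiency of \block\ Declarations}\label{merge-sec}

Let $M_1,\dots,M_r$, where $r\geq2$, be distinct modes of $p/k$ with $|M_1|\geq\dots\geq|M_r|$. Let $P_1,\dots,P_r$ be LD-programs for $p$, possibly with built-ins. We call $P_j$ the {\bf version} for $M_j$. We rename the versions apart, so that $p$ becomes $p_j$ in $P_j$.

A pure program cannot discard the versions that do not fit the query. Instead we let the fitting version run first, on a private copy of the arguments. The others then only have to confirm its answers.

\begin{definition}[merge]\label{merge-def}
The {\bf merge} of $P_1,\dots,P_r$ is obtained as follows.
\begin{enumerate}
\item Each predicate of each version gets two further arguments, called {\bf tokens}, and is blocked while the first token is a variable. A clause $q(\vect t)\leftarrow q_1(\vect t_1),\dots,q_l(\vect t_l)$ becomes
\[
q(\vect t,\go,T_l)\leftarrow q_1(\vect t_1,T_0,T_1),\dots,q_l(\vect t_l,T_{l-1},T_l),
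\]
where $T_0$ is the constant $\go$ and $T_1,\dots,T_l$ are new variables. For a fact, both tokens are thus $\go$.
\item A built-in $b$ is called through a predicate $b'$, blocked in the same way, with
\[
b'(\vect I,O,\go,T)\leftarrow b(\vect I,O'),\ {\tt ret}(O',O,T).
\qquad {\tt ret}(O,O,\go).
\]
Here {\tt ret} is blocked while its first argument is a variable.
\item With vectors $\vect X,\vect Z$ of $k$ variables each, we add
\[
\begin{array}{l}
p(\vect X)\leftarrow p_1(\vect Z,F_1,F_2),\ p_2(\vect Z,F_2,F_3),\ \dots,\ p_r(\vect Z,F_r,F_1),\\
\qquad {\tt finish}(F_1,\dots,F_r,\vect X,\vect Z),\\
\qquad {\tt start}_1(\vect X[M_1],\vect Z[M_1],F_1),\ \dots,\ {\tt start}_r(\vect X[M_r],\vect Z[M_r],F_r).\\[1ex]
{\tt finish}(F_1,\dots,F_r,\vect X,\vect X).\\
{\tt start}_j(\vect X[M_j],\vect X[M_j],\go).\qquad(j=1,\dots,r)
\end{array}
\]
The predicate {\tt finish} is blocked while any of its first $r$ arguments is a variable, and ${\tt start}_j$ while any of its first $|M_j|$ arguments is.
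\end{enumerate}
\end{definition}

\begin{theorem}\label{merge-thm}
Let $Q$ be a query in mode $M_i$ whose LD-tree for $P_i$ is finite and error-free, with ground answers $z_1,\dots,z_h$. Suppose that for all $l$ and all $j\neq i$, the LD-tree of $z_l$ for $P_j$ is finite and error-free, with exactly one success leaf. Then every left-based tree of $Q$ for the merge is error-free, does not flounder, has the answers $z_1,\dots,z_h$, and has cost at most
\[
2+3\,\cost_{P_i}(Q)+3(r+1)\sum_{l=1}^h\sum_{j\neq i}\cost_{P_j}(z_l).
\]
If none of the modes contains another, this holds for every delay-respecting tree. {\em (Proof in the Appendix.)}
\end{theorem}

\begin{corollary}\label{poly-cor}
Let $R$ be a relation on the ground terms over a finite signature. Suppose that in each of finitely many modes, the list of all answers can be computed from the inputs in polynomial time. Then one program with \block\ declarations is correct for $R$ in all these modes, and its left-based trees have polynomial cost and do not flounder.
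\end{corollary}

\begin{proof}
Let $P_j$ compute the list of answers for the inputs in $M_j$, without repetitions, and then call {\tt member} on it. The number and size of the answers are polynomial, so all terms in the bound of Thm.~\ref{merge-thm} are polynomial.
\end{proof}

\begin{example}\label{sort-ex}
For a list $a$ of distinct natural numbers, let $a\up$ be its sorted version, and let {\tt sort} relate $a$ to $a\up$. Let $P_1$ be insertion sort. Let $P_2$ check that the second argument is increasing and then permute it. Each version confirms a ground answer of length $n$ in $O(n^2)$ steps, with one success leaf. Hence the merge is error-free in both modes $\{1\}$ and $\{2\}$, and has cost $O(n^2)$ per answer.
\end{example}

\section{Termination without Delay Declarations}\label{term-sec}

We next show that termination alone can never separate programs with delay declarations from LD-programs, in finitely many modes. The idea is to uncover all arguments at the same pace until the inputs of some mode are complete.

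\begin{theorem}\label{term-thm}
Let $R$ be a relation on the ground terms over a finite signature $\Sigma$. Suppose that in each of the modes $M_1,\dots,M_r$, the list of all answers is finite and computable from the inputs. Then one LD-program terminates and is correct for $R$ in all these modes. If the lists are computable in polynomial time, its cost on inputs of total size $N$ is $2^{O(N)}$.
\end{theorem}

\begin{proof}
A {\em template} is an atom $p(\dots)$ over $\Sigma$ and a new constant {\tt hole}, which stands for an arbitrary term. We associate two lists $\mathit{Sols}$ and $\mathit{Kids}$ with a template $C$.

If $C$ has no hole in the input positions of some $M_j$, take the least such $j$. Then $\mathit{Sols}$ lists the answers for these inputs that fit $C$, and $\mathit{Kids}$ is empty. Otherwise $\mathit{Sols}$ is empty. In this case $\mathit{Kids}$ lists all ways of replacing the leftmost hole, simultaneously in every argument that has one, by terms $f({\tt hole},\dots,{\tt hole})$ with $f\in\Sigma$.

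Both lists are computable, say by a predicate {\tt expand}. Add the following clauses, with one instance of the last clause for each $f\in\Sigma\cup\{p\}$.
\begin{verbatim}
p(X1,...,Xk) :- walk(p(hole,...,hole),p(X1,...,Xk)).
walk(C,A) :- match(C,A), expand(C,Sols,Kids), next(Sols,Kids,A).
next(Sols,_,A) :- member(A,Sols).
next(_,Kids,A) :- member(C,Kids), walk(C,A).
match(hole,_).
match(f(C1,...,Cl),f(A1,...,Al)) :- match(C1,A1),...,match(Cl,Al).
\end{verbatim}
When $\mathit{Kids}$ is non-empty, each ground atom over $\Sigma$ that fits $C$ fits exactly one of its elements. Hence each tuple of $R$ is reached exactly once, and no other tuple is an answer.

Now consider a query in mode $M_i$ with inputs of size $N$. A template that matches it and was obtained by $N$ expansions has no hole in the positions $M_i$, and so has no kids. Thus there are $2^{O(N)}$ calls to {\tt walk}, on templates of size $O(N)$. This gives termination and the bound.
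\end{proof}

\section{Necessity of Delay Declarations}\label{lower-sec}

We give three lower bounds for LD-programs. The first has the simplest proof and shows that the bound $2^{O(N)}$ of Thm.~\ref{term-thm} cannot be improved.

\subsection{Exchanging the Halves of a String}\label{swap-subsec}

A {\bf string} is a ground term built from the unary symbols {\tt a}, {\tt b} and a constant {\tt e}. Let {\tt swap} relate $uv$ to $vu$ whenever $|u|=|v|$. We call $u$ and $v$ the {\bf halves}. Let {\tt swaps} relate $[x_1,\dots,x_m]$ to $[y_1,\dots,y_m]$ if ${\tt swap}(x_t,y_t)$ holds for all $t$.

A {\bf direction} is a vector $d\in\{1,2\}^m$. A {\bf $d$-query} gives $x_t$ if $d_t=1$ and $y_t$ if $d_t=2$, and has distinct variables for the other $m$ strings. Fix the length $2n$ of the strings. An LD-program {\bf serves $d$ at cost $T$} if it is correct on all $d$-queries, with cost at most $T$ to the first answer.

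\begin{theorem}\label{swap-thm}
Let $2^n\geq4m^2$. If an LD-program with branching $c$ serves two different directions at cost $T$, then $T\geq 2^n/(4mc)$.
\end{theorem}

\begin{proof}
Let $d,d'$ be the directions and $D=\{t\mid d_t\neq d'_t\}$. A tuple $z$ of the relation is given by $2m$ halves $u_1,v_1,\dots,u_m,v_m$. Call $z$ {\em generic} if these are pairwise different. Since $\binom{2m}{2}2^{-n}\leq\frac12$, at least half of all tuples are generic.

Let $G(z)$ be the atom that has the inputs common to $d$ and $d'$, and distinct variables for all other strings. In the LD-tree of $G(z)$, let $\ell(z)$ be the leftmost success leaf whose label has the instance $z$. By Lemma~\ref{restrict} and correctness, both the $d$-query and the $d'$-query for $z$ obtain their first answer at $\ell(z)$.

Let $z$ be generic, and consider the strings $x_t,y_t$ with $t\in D$ in the labels on the path to $\ell(z)$. Each appears either in full or as a prefix followed by a variable. Call a node {\em early} if each of these strings shows fewer than $n$ letters. At an early node, the final variables stand for suffixes that include the second halves, so these variables are pairwise distinct. The root is early. The leaf $\ell(z)$ is not, since otherwise the answer to the $d$-query would not be ground.

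Let $w(z)$ be the first node on the path that is not early. Its label shows the whole first half of some $x_t$ or $y_t$ with $t\in D$. Choose one such half, and call its place among the $2m$ halves the {\em type} of $z$. By averaging, there is a set $U$ of at least $2^n/(4m)$ generic tuples that have the same type and differ only in the half of that type. By symmetry, let this half be $u_t$. All $z\in U$ have the same $G(z)$. The nodes $w(z)$ are distinct, because their labels show $u_t$. Hence they have at least $|U|/c$ parents, all of which are early.

Let $z^*\in U$ have the rightmost leaf $\ell(z^*)$. One of $d,d'$ has $y_t=v_tu_t$ as an input; let $Q$ be the query for $z^*$ in that direction. For $z\in U$, the inputs of $Q$ differ from those of $z$ only in the second half of $y_t$. In the label of the parent of $w(z)$, this half lies within a variable that occurs in no other input. So this label unifies with $Q$. Moreover, the parent precedes $\ell(z^*)$ in depth-first order. Thus $Q$ visits all these parents before its first answer.
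\end{proof}

For $m=1$, the theorem says that no LD-program runs {\tt swap} in both modes at cost less than $2^n/(4c)$. Larger $m$ shows that multiple versions are no general substitute for delay declarations.

\begin{corollary}\label{versions-cor}
Let $m=n\geq8$. One program with \block\ declarations, independent of $n$, answers the queries of all $2^n$ directions at polynomial cost. A family of LD-programs with branching at most $c$ that serves all directions at cost less than $2^n/(4nc)$ has at least $2^n$ members.
\end{corollary}

\begin{proof}
Take the program for {\tt swap} from Cor.~\ref{poly-cor}, and define {\tt swaps} by the usual recursion over the two lists, with the recursive call last. Since {\tt swap} does not flounder, a left-based derivation completes each call to it before starting the next. Each call has one answer, so the costs add up. The second statement follows from Thm.~\ref{swap-thm}.
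\end{proof}

\subsection{Sorting}

We return to the relation of Ex.~\ref{sort-ex}. The next theorem makes no assumption about the cost of the backward mode, or even about its termination.

\begin{theorem}\label{sort-thm}
Let $P$ be an LD-program with branching $c$ and arbitrary built-ins, and let $n\geq1$. Suppose that for every list $a$ of $n$ distinct natural numbers,
\begin{enumerate}
\item the LD-tree of ${\tt sort}(a,S)$ is error-free, has cost at most $T$, and has ${\tt sort}(a,a\up)$ as its only answer;
\item the LD-tree of ${\tt sort}(L,a\up)$ is error-free.
\end{enumerate}
Then $T\geq 2^{n-1}/c$. {\em (Proof in the Appendix.)}
\end{theorem}

The intuition is as follows. An element can be passed to a built-in only if it is known in both modes. So it must first be unified with a position of the sorted list, which means guessing its rank. When half of the ranks have been guessed, the elements inspected so far reveal their relative order, but not which ranks they occupy.

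The proof uses Ramsey's theorem to deal with arbitrary arithmetic, so the hard lists may contain very large numbers. If the built-ins only compare two numbers, this step is unnecessary. The bound then holds on average over the orderings of any $n$ numbers that exceed those in $P$.

\begin{figure}[ht]
\begin{verbatim}
sort(L,S) :- same_length(L,S), pick(L,-1,S).

pick([],_,[]).
pick(L,A,[B|S]) :- select(B,L,L1), A < B, pick(L1,B,S).
\end{verbatim}
\[
M_1=\{1\},\qquad M_2=\{2\}
\]
\caption{An almost optimal LD-program for sorting in two modes}\label{sort-fig}
\end{figure}

\begin{example}
With the usual definitions of {\tt same\_length} and {\tt select}, the program in Fig.~\ref{sort-fig} terminates and is error-free in both modes. In mode $M_1$ it calls {\tt pick} once for each subset of the input, so its cost is $O(n2^n)$. Hence Thm.~\ref{sort-thm} is tight up to a factor $O(n)$.
\end{example}

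\subsection{Linear Maps under Arbitrary Representations}

One might suspect that the previous bounds are caused by data that can only be accessed in restricted ways. We now let the programmer choose the representation.

Let $e_1,e_2$ be any injective maps from $\mathbb F_2^n$ to ground terms with at most $s$ symbols, where $s\geq n$. Let $\hat A$ be any ground term representing a matrix $A$. The relation {\tt lin} consists of the triples $(\hat A,e_1(x),e_2(Ax))$ with $A$ invertible. The forward mode $\{1,2\}$ multiplies, and the backward mode $\{1,3\}$ solves a linear system. Put
\[
g=\Bigl\lceil\sqrt{4n+2s\log_2(2s+1)+2}\,\Bigr\rceil .
\]
Then $g=o(n)$ whenever $s=o(n^2/\log n)$, and in particular for lists of bits.

\begin{theorem}\label{lin-thm}
There is an invertible matrix $A$, depending only on $e_1$ and $e_2$, with the following property. Let $\tree$ be any search tree of ${\tt lin}(\hat A,X,Y)$ for any program with branching $c$. Suppose that ${\tt lin}(\hat A,e_1(x),e_2(y))$ is an instance of an answer if and only if $y=Ax$. Let $T_1$ and $T_2$ be the average costs of the restrictions of $\tree$ to the $2^n$ forward queries and to the $2^n$ backward queries for $A$. Then
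\[
T_1\,T_2\geq 2^{\,n-3g}/c^2 .
\]
In particular, this bound holds for every LD-program that is correct on the forward queries for $A$.
\end{theorem}

\begin{proof}
We may assume $n>3g$. Put $L=2^{n-g}$.

{\bf Choice of $A$.} A {\em pattern} $\pi$ is a pair of terms, up to renaming, that has some $(e_1(x),e_2(y))$ as an instance. Let $I(\pi)$ be the set of these pairs $(x,y)$. A pattern is determined by one such pair, together with a mark for each of at most $2s$ positions that either keeps the symbol or names a variable. So there are at most $4^n(2s+1)^{2s}$ patterns. Split each $I(\pi)$ into $\lceil|I(\pi)|/L\rceil$ parts of size at most $L$. In total there are at most $16^n(2s+1)^{2s}\leq2^{g^2}/4$ parts.

Choose $A$ uniformly among all $n\times n$ matrices. If a part contains $2^g$ pairs of the form $(x,Ax)$, then it contains $g$ such pairs with linearly independent first components. This has probability at most $L^g2^{-ng}=2^{-g^2}$. More than a quarter of all matrices are invertible, so for some invertible $A$ it happens in no part. Fix this $A$, and let $S(\pi)$ be the set of pairs $(x,Ax)$ in $I(\pi)$. Then
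\begin{equation}\label{parts}
|S(\pi)|<2^g\,\lceil|I(\pi)|/L\rceil\qquad\mbox{for every pattern }\pi .
\end{equation}

{\bf Counting nodes.} For each $x$, choose a success leaf whose label covers $(x,Ax)$. The labels on the paths to these leaves are patterns. Call a node {\em heavy} if at least $2^g$ vectors $x$ have their leaf at or below it. The root is heavy.

No chosen leaf is heavy. Indeed, its pattern has $I(\pi)=S(\pi)$. If $|I(\pi)|>L$, then (\ref{parts}) gives $L<2^{g+1}$, contrary to $n>3g$. So $|I(\pi)|\leq L$, and (\ref{parts}) gives $|S(\pi)|<2^g$.

Thus each of the $2^n$ paths passes from a heavy node to a child that is not heavy. Such a child lies on fewer than $2^g$ paths, so there are at least $2^{n-g}/c$ heavy nodes.

A heavy node $v$ with pattern $\pi$ has $|S(\pi)|\geq2^g$, and so $|I(\pi)|>L$ by (\ref{parts}). Let $n_1(v)$ and $n_2(v)$ be the numbers of forward and backward queries whose restriction contains $v$. Then $n_1(v)n_2(v)\geq|I(\pi)|>L$. By the Cauchy--Schwarz inequality,
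\[
2^nT_1\cdot2^nT_2\;\geq\;\Bigl(\sum_{v\ \mathrm{heavy}}\sqrt{n_1(v)n_2(v)}\Bigr)^2\;\geq\;\frac{2^{2(n-g)}}{c^2}\,2^{n-g}.
\]
This is the claimed bound. The last statement follows by applying it to the LD-tree and using Lemma~\ref{restrict}.
\end{proof}

So an LD-program that multiplies in polynomial time needs $2^{n-o(n)}$ steps to solve some linear systems, which is almost the cost of exhaustive search. The whole trade-off can be attained.

\begin{proposition}
Represent vectors and matrices by lists of bits. For each rational $\alpha\in[0,1]$, there is an LD-program for {\tt lin} with forward cost $2^{\alpha n}n^{O(1)}$ and backward cost $2^{(1-\alpha)n}n^{O(1)}$.
\end{proposition}

\begin{proof}
Let $h=\lceil\alpha n\rceil$. The program checks that $A$ is invertible, and computes a set $J$ of $h$ columns on which the first $h$ rows of $A$ are linearly independent. It unifies both vector arguments with lists of $n$ variables. It then calls a predicate with the facts {\tt bit(0)} and {\tt bit(1)} on $y_1,\dots,y_h$ and on all $x_j$ with $j\notin J$. These $n$ bits determine $x$ and $y$, which the program computes and unifies with its arguments. Only $h$ of the calls branch in the forward mode, and only $n-h$ in the backward mode.
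\end{proof}

Theorem~\ref{lin-thm} is not confined to LD-trees. This lets us measure what is lost by abstracting from the selection rule.

\begin{corollary}\label{rule-cor}
Consider {\tt lin} on lists of bits, in the modes $\{1,2\}$, $\{1,3\}$ and $\{1\}$.
\begin{enumerate}
\item Some program with \block\ declarations is correct in all three modes, and its left-based trees do not flounder and have polynomial cost per answer.
\item Let $P$ be a program with arbitrary delay declarations. Suppose that each query in mode $\{1\}$ has a delay-respecting tree that has the correct answers and does not flounder. Then for each $n$, some query with a single answer has a delay-respecting tree of cost at least $2^{n/2-o(n)}$.
\end{enumerate}
\end{corollary}

\begin{proof}
For (1), apply Thm.~\ref{merge-thm}. The first two versions multiply and solve in polynomial time, and the third enumerates $x$ bit by bit and then multiplies. Each of them confirms a ground answer in polynomial time. For (2), apply Thm.~\ref{lin-thm} to the given tree in mode $\{1\}$. Its restrictions are delay-respecting by Lemma~\ref{restrict}.
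\end{proof}

\section{Tabling}\label{table-sec}

Tabling~\cite{TS} can shrink an LD-tree exponentially by sharing repeated calls, so the bounds above do not apply to it. We show that it still cannot replace delay declarations.

The {\bf calls} of a query are the atoms selected in its LD-tree. The {\bf answers of a call} are the answers in the LD-tree of that atom. Complete left-to-right evaluation with variant-based tabling of all predicates stores exactly these calls and answers.

\begin{definition}[table bound]
A query has {\bf table bound} $T$ if, up to renaming, it has at most $T$ calls, and each call has at most $T$ answers and at most $T$ distinct subterms.
\end{definition}

The total size of the tables is a table bound, even if subterms are shared.

\begin{theorem}\label{table-thm}
Let $P$ be an LD-program that is correct for {\tt swap} in the modes $\{1\}$ and $\{2\}$. There is an $\varepsilon>0$ such that for all sufficiently large $n$, the following holds. If all queries in these modes on strings of length $2n$ have table bound $T$, then $T\geq2^{\varepsilon n}$. {\em (Proof in the Appendix.)}
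\end{theorem}

The proof shows that small tables force each call to read nearly the same letters from the two strings. This is impossible, because calls are nested and the two halves occur in opposite orders.

\section{Related Work}\label{related}

{\bf Smaus}, {\bf Hill} and {\bf King}~\cite{SHK} give sufficient conditions for termination and error-freedom of a given program. They regard the choice between multiple modes and multiple versions as unsettled. Later work characterises the programs that terminate under various classes of selection rules~\cite{PRS,BERS}. Those results compare selection rules on a fixed program. Ours fix the relation and range over all programs for it. We know of no earlier superpolynomial separation of this kind.

{\bf Naish}~\cite{Naish12} gives a program whose delays cannot be removed by reordering clause bodies, and notes that a second pass over the data avoids them. In our examples, no left-to-right reformulation of any kind is efficient.

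{\bf Somogyi}, {\bf Henderson} and {\bf Conway}~\cite{Mercury} generate one version for each mode. {\bf Bruynooghe}, {\bf De Schreye} and {\bf Krekels}~\cite{BDK} compile coroutining into left-to-right programs. Corollary~\ref{versions-cor} limits every method of this kind whose output is pure and whose versions take the same arguments as the original. Theorem~\ref{merge-thm} goes in the opposite direction. Its tokens are a variant of the short-circuit technique of concurrent logic programming~\cite{Shapiro}.

{\bf Dymetman}~\cite{Dym} distinguishes the use of one program for parsing and generation from the computability of each direction. {\bf Kiselyov} et al.~\cite{KBFS} construct pure arithmetic predicates that terminate in all modes. Theorem~\ref{term-thm} is a general statement in the same spirit, for modes with finitely many answers. {\bf Lozov} and {\bf Boulytchev}~\cite{LB} improve miniKanren by ordering conjuncts dynamically. Theorems~\ref{sort-thm} and~\ref{lin-thm} show that some such device is needed, since a different traversal of the LD-tree does not change its size.

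{\bf Pippenger}~\cite{Pip} proves a logarithmic separation between pure and impure Lisp for on-line computations. It is the closest result we know in the form of its statement.

Our proofs adapt several known ideas. Counting the nodes of one tree that are compatible with differently instantiated queries is familiar from the work of {\bf Rivest}~\cite{Rivest} on partial-match retrieval. Ramsey's theorem was used to reduce decision trees to comparisons by {\bf Moran}, {\bf Snir} and {\bf Manber}~\cite{MSM}. The proof of Thm.~\ref{table-thm} uses the incompressibility method~\cite{LV}, and its last step resembles the arguments that pushdown transducers cannot reorder their input freely~\cite{AU}.

\section{Discussion and Future Work}\label{discussion}

We have shown that for pure programs with several modes, delay declarations add nothing with respect to termination, but can make the difference between polynomial and exponential cost. The simplest delay construct is enough to close this gap.

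The lower bounds concern one pure program that receives only the arguments of the relation. They no longer apply if the program can inspect its mode with {\tt var/1} or cut, or if the caller passes the mode as an extra argument. They therefore show what is gained by \block\ declarations, which adapt the control to the mode and leave the logical reading intact. Our costs count resolution steps. Charging for unification as well can only increase the lower bounds.

Three questions remain open. First, Thms.~\ref{sort-thm} and~\ref{lin-thm} concern the whole search tree, and we do not know whether they extend to the first answer as Thm.~\ref{swap-thm} does. Secondly, Thm.~\ref{table-thm} uses strings and variant-based tabling. It would be interesting to have a bound for lists, or for tabling with subsumption. Thirdly, one would like a usable criterion for the relations that do have an efficient LD-program in several modes. A tool that generates control could then tell when delay declarations are really required.

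\appendix
\section{Proofs}

\begin{proof}[Proof of Theorem~\ref{merge-thm}]
Call a query
\[
q_1(\vect t_1,\go,T_1),\ q_2(\vect t_2,T_1,T_2),\ \dots,\ q_l(\vect t_l,T_{l-1},F)
\]
a {\em chain} if $T_1,\dots,T_{l-1}$ are distinct variables that occur nowhere else. Only its first atom is selectable. Resolving this atom gives a chain again, and corresponds to an LD-step when the tokens are erased. For a built-in this takes three steps, in each of which exactly one atom is selectable. The last token $F$ is unified with $\go$ by the step that empties the chain, and not earlier. Hence the execution of $p_j(\vect t,\go,F)$ copies the LD-tree for $P_j$, with each node replaced by at most three. Until it is completed, it always has a selectable atom.

After the first step from $Q$, the selectable atoms are the ${\tt start}_j$ with $M_j\subseteq M_i$. By the numbering of the modes, ${\tt start}_i$ is the leftmost of them. The others are not waiting, so ${\tt start}_i$ is selected. It copies the inputs to $\vect Z[M_i]$ and binds $F_i$.

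Consider the queries that follow, as long as {\tt finish} has not been resolved. The output variables of $Q$ occur only in {\tt finish} and in the {\tt start} atoms. So ${\tt start}_j$ remains blocked for $j<i$, since then $M_j\not\subseteq M_i$. Moreover, there is always a selectable atom to the left of the {\tt start} atoms: either it belongs to a chain, or all $F_j$ are bound and it is {\tt finish}. So for $j>i$, the atom ${\tt start}_j$ is neither waiting nor the leftmost selectable atom. Hence no {\tt start} atom is selected. If no mode contains another, this is true under every delay-respecting selection, since all remaining {\tt start} atoms are blocked.

Therefore version $i$ runs alone, on a variant of $Q$. At each of its success leaves, $\vect Z$ holds a ground answer $z_l$, and the next flag in cyclic order is bound. The other versions then run on $z_l$ one after another, and each succeeds exactly once.

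When the last of them becomes selectable, all flags are bound, and so {\tt finish} is selectable too. It succeeds and binds the outputs of $Q$ according to $z_l$. The remaining $r-1$ {\tt start} atoms are then selectable and succeed without binding anything. These $r$ deterministic steps may be interleaved with the last version, which multiplies its number of nodes by at most $r+1$.

No query flounders, and each built-in is called with the same inputs as in one of the given LD-trees. Adding up the nodes gives the bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{sort-thm}]
Let $\vect X=[X_1,\dots,X_n]$, $\vect Y=[Y_1,\dots,Y_n]$ and $G={\tt sort}(\vect X,\vect Y)$. By Lemma~\ref{restrict}, the LD-trees of ${\tt sort}(a,\vect Y)$, ${\tt sort}(\vect X,a\up)$ and ${\tt sort}(a,a\up)$ are error-free, and the first has at most $T$ nodes.

\medskip\noindent
{\bf Part 1} (symbolic derivations). A {\em symbolic derivation} $\gamma$ is an LD-derivation from $G$, except that a selected built-in atom is removed and recorded instead of being evaluated. It is determined by its clause choices, and it has at most $c$ extensions by one step. Let $\theta$ be its computed substitution, and let $B_1,\dots,B_l$ be the recorded atoms in order, with $\theta$ applied. A {\em witness} is a grounding substitution $\eta$ that makes all $B_t$ true.

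In an error-free tree, a node that selects a built-in has at most one child. So the nodes of the three trees correspond to distinct symbolic derivations. As in Lemma~\ref{restrict}, we may solve the equations for the clauses first. This shows that $\gamma$ is a node of the first tree if and only if some witness has $\vect X\theta\eta=a$. For the second tree the condition is $\vect Y\theta\eta=a\up$, and for the third, one witness must satisfy both equations. Let $\Gamma(a)$ and $\Lambda(a)$ be the sets of nodes of the first and third tree. Then $\Lambda(a)\subseteq\Gamma(a)$ and $|\Gamma(a)|\leq T$.

\medskip\noindent
{\bf Part 2} (removing the dependence on values). The {\em type} of $a$ is the permutation $\sigma$ such that $a_i$ is the $\sigma(i)$th smallest entry. Colour each set of $n$ natural numbers by the function that maps $\sigma$ to $(\Gamma(a),\Lambda(a))$, where $a$ is the list of type $\sigma$ with these entries. The derivations involved have fewer than $T$ steps, so there are finitely many colours. By Ramsey's theorem, there is an infinite set $H$ whose $n$-element subsets all have the same colour. For lists over $H$ we may thus write $\Gamma(\sigma)$ and $\Lambda(\sigma)$. (If the built-ins only compare numbers, the numbers exceeding those in $P$ form such a set.)

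Call a list over $H$ {\em sparse} if at least $n$ elements of $H$ lie below its least entry, and between any two of its entries.

\medskip\noindent
{\bf Part 3} (what a derivation has inspected). Let $\gamma\in\Lambda(\sigma)$. Each $X_i\theta$ and $Y_j\theta$ is a variable or a number, and the $X_i\theta$ are pairwise distinct. Call $i$ {\em matched} if $X_i\theta$ is a variable that equals some $Y_j\theta$. Then necessarily $j=\sigma(i)$. The set $K$ of matched positions, and the $j$ belonging to each of them, depend only on $\gamma$.

Consider a variable in an input position of $B_t$. In the first tree, that input is ground when it is selected. Apart from the clause equations, the only equations solved by then equate $\vect X$ and the earlier built-in atoms with ground terms. So the variable occurs in $\vect X\theta$ or in $B_1,\dots,B_{t-1}$; note that this kind of inclusion is preserved by the later steps of $\gamma$. By the second tree, the variable also occurs in $\vect Y\theta$ or in $B_1,\dots,B_{t-1}$. Hence it is some $X_i\theta$ with $i\in K$, or it occurs in an earlier recorded atom. Since built-ins are functions, induction on $t$ gives:
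\begin{quote}
$(*)$ Two witnesses that agree on all $X_i\theta$ with $i\in K$ agree on all variables of $B_1,\dots,B_l$.
\end{quote}

Now let $i\notin K$. Take a sparse list $a$ of type $\sigma$, and change its $i$th entry to obtain another list $a'$ over $H$ of type $\sigma$. Both $\Gamma(a)$ and $\Gamma(a')$ contain $\gamma$. The two witnesses agree at the matched positions but differ on $X_i\theta$. By $(*)$, the term $X_i\theta$ is a variable that occurs in no $B_t$. It occurs neither in $\vect Y\theta$ nor elsewhere in $\vect X\theta$. So the unmatched entries can be changed freely in any witness. We draw three conclusions.
\begin{enumerate}
\item[(i)] If $\gamma$ is successful, then all positions are matched. Otherwise we could replace one entry of $a$ by a new number, obtaining $a'$, and ${\tt sort}(a',a\up)$ would succeed. This contradicts the first hypothesis of the theorem.
\item[(ii)] We have $\gamma\in\Gamma(\sigma')$ for each of the $n!/|K|!$ permutations $\sigma'$ that order $K$ as $\sigma$ does. Indeed, as $a$ is sparse, some list over $H$ of type $\sigma'$ agrees with $a$ on $K$.
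\item[(iii)] We have $\gamma\in\Lambda(\sigma')$ for at most $(n-|K|)!$ permutations $\sigma'$, since $\gamma$ determines $\sigma'$ on $K$.
\end{enumerate}

\medskip\noindent
{\bf Part 4} (counting). Let $h=\lfloor(n-1)/2\rfloor+1$. Each $\Lambda(\sigma)$ contains a successful derivation. By (i), this derivation has a shortest prefix $\gamma_\sigma$ with at least $h$ matched positions, and the prefix is not empty. By (iii), there are at least $n!/(n-h)!$ distinct derivations $\gamma_\sigma$. Deleting their last steps leaves at least $n!/(c\,(n-h)!)$ distinct derivations.

Each of these lies in some $\Lambda(\sigma)$ and has at most $h-1$ matched positions. By (ii), it lies in $\Gamma(\sigma')$ for at least $n!/(h-1)!$ permutations $\sigma'$. Hence
\[
T\;\geq\;\frac1{n!}\sum_{\sigma'}|\Gamma(\sigma')|\;\geq\;\frac{n!}{c\,(n-h)!\,(h-1)!}\;=\;\frac nc\binom{n-1}{h-1}\;\geq\;\frac{2^{n-1}}c .
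\]
The last step holds because $\binom{n-1}{h-1}$ is the largest of $n$ numbers with sum $2^{n-1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{table-thm}]
Let $\lambda=\log_2T+\log_2n$. Constants in $O(\cdot)$ depend only on $P$.

There are $2^{2n-2}$ strings $x=uv$ with $|u|=|v|=n$ such that $u$ ends in {\tt a} and $v$ ends in {\tt b}. Choose one whose Kolmogorov complexity given $n$ is at least $2n-2$, and let $y=vu$. Let $\rho$ be the involution on $\{1,\dots,2n\}$ that shifts positions by $n$, so that $y_i=x_{\rho(i)}$.

By Lemma~\ref{restrict}, the query ${\tt swap}(X,Y)$ has a successful LD-derivation whose answer has the instance ${\tt swap}(x,y)$. At each point of it, $X$ is bound either to $x$ or to a prefix of $x$ followed by a variable $V$. Likewise, $Y$ is bound to $y$ or to a prefix of $y$ followed by a variable $W$. We say that the letters of these prefixes have been {\em read}. The last letters of $x$ and $y$ differ, so $V\neq W$ unless both strings have been read completely. At the end both have been read completely, since otherwise one of the two modes would have a non-ground answer.

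Consider an atom $C$ selected in this derivation. From its selection until all its descendants are resolved, the derivation reads an interval $I$ of positions of $x$ and an interval $J$ of positions of $y$. Below, $V$ and $W$ are taken at the moment when $C$ is selected. If $I$ is non-empty, then $V$ occurs in $C$. Let $x_0$ be the prefix of $x$ read before that moment.

\medskip\noindent
{\bf Part 1} (describing a call). Suppose $|I|>\log_2T+1$. We show that $C$, with $V$ and $W$ marked, can be computed from $n$, $x_0$ and $O(\lambda)$ further bits.

By Lemma~\ref{restrict}, for every string $x_1$ of length $2n-|x_0|$, the atom $C\{V/x_1\}$ is a call of ${\tt swap}(x_0x_1,Y)$. In particular, $C$ has at most $T$ ground subterms. So among the first $T+1$ strings of that length, some $x_1$ is not a subterm of $C$. We specify this $x_1$, and the index of $C\{V/x_1\}$ in an effective enumeration of the calls of ${\tt swap}(x_0x_1,Y)$ up to renaming. The occurrences of $x_1$ in this call are exactly the occurrences of $V$ in $C$. Finally we specify which variable, if any, is $W$. Each of these items takes $O(\lambda)$ bits.

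\medskip\noindent
{\bf Part 2} (a call reads corresponding letters). We show that $|I\setminus\rho(J)|=O(\lambda)$. We may assume $|I|>\log_2T+1$.

Let $\theta_0$ be the answer substitution for $C$ in our derivation. If $W$ occurs in $C$, then $W\theta_0$ consists of the letters of $y$ in $J$, followed by {\tt e} or by a variable. Consider all answers $C\theta$ of $C$ such that $V\theta$ begins with at least $|I|$ letters and, if $W$ occurs in $C$, the term $W\theta$ is a variant of $W\theta_0$. Let $Z$ be the set of the prefixes of length $|I|$ of these terms $V\theta$. The substring of $x$ in $I$ belongs to $Z$.

Replacing $W$ in $C$ by the unread suffix of $y$ gives a call of ${\tt swap}(X,y)$. By Lemma~\ref{restrict}, each element of $Z$ gives a different answer of this call. Hence $|Z|\leq T$. Moreover, $Z$ can be effectively enumerated from the marked atom $C$, the number $|I|$, the letters of $y$ in $J$, and one more bit.

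The prefix $x_0$ and the letters of $y$ in $J$ all occur in $x$ at positions outside $I\setminus\rho(J)$. So $x$ can be described by the endpoints of $I$ and $J$, its letters outside $I\setminus\rho(J)$, the bits of Part~1, that extra bit, and an index in $Z$. This takes $2n-|I\setminus\rho(J)|+O(\lambda)$ bits. The choice of $x$ now gives the claim.

In the same way, the single step that resolves $C$ reads only $O(\lambda)$ letters of $x$, because these letters can be computed from the marked atom $C$ and the number of the clause. The complexity of $y$ differs from that of $x$ by $O(1)$, so we may also exchange the roles of $x$ and $y$. Thus there is a number $\Delta=O(\lambda)$ such that for every selected atom,
\[
|I\setminus\rho(J)|\leq\Delta,\qquad|\rho(J)\setminus I|\leq\Delta,
\]
and every step reads at most $\Delta$ letters of $x$.

\medskip\noindent
{\bf Part 3} (the halves cannot be exchanged). Let $U_1=\{1,\dots,n\}$ and $U_2=\{n+1,\dots,2n\}$. Let $b$ be the greatest number of atoms in a clause body of $P$. Suppose, for a contradiction, that $n>(b+2)\Delta$. Call a selected atom {\em mixed} if its interval $I$ has more than $\Delta$ positions in each of $U_1$ and $U_2$. The initial atom is mixed.

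For a mixed atom, $\rho(J)$ meets both $I\cap U_1$ and $I\cap U_2$. So $J$ meets both halves, and both $I$ and $J$ contain $n$ and $n+1$. Then $\rho(J)\cap U_1$ is an initial segment of $U_1$, and $I\cap U_1$ is a final segment. Since they meet, $U_1\setminus I\subseteq\rho(J)\setminus I$. The same argument applies to $U_2$, with initial and final exchanged. Hence $I$ contains at least $n-\Delta$ positions of each half.

Take a mixed atom such that none of the body atoms introduced by resolving it is mixed. These body atoms together read at least $n-2\Delta>b\Delta$ positions of each half of $x$. So one of them, $C_1$, reads more than $\Delta$ positions of $x$ in $U_1$, and one, $C_2$, reads more than $\Delta$ positions of $x$ in $U_2$. They are different, since neither is mixed.

As $x$ is read from left to right, $C_1$ is executed before $C_2$. But by Part~2, the atom $C_1$ reads a position of $y$ in $U_2$, and $C_2$ reads a position of $y$ in $U_1$. So $C_2$ is executed before $C_1$, a contradiction. Therefore $n\leq(b+2)\Delta=O(\log T+\log n)$, which proves the theorem.
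\end{proof}

\end{document}
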